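\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\AVR{\mathrm{AVR}}
\def\Vol{\mathrm{Vol}}
\def\lk{\mathrm{lk}}
\def\dist{\mathrm{dist}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}

\begin{document}

\title[Volume growth under non-negative Ricci curvature]{Volume growth and integral curvature bound for three-manifolds with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complete metric on $\R^3$ with $\Ric\ge0$ satisfies the sharp inequality $\liminf_{r\to\infty}r^{-1}\int_{B_r}\scal\ge8\pi(1-\AVR)$, including the volume collapsed case. Consequently, such a metric has Euclidean volume growth if and only if its curvature decays quadratically on average. Under non-negative sectional curvature the inequality is known to be an identity. We show by examples that the identity fails under non-negative Ricci curvature.
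\end{abstract}

\maketitle

\section{Introduction}

Let $(M^3,g)$ be complete and non-compact with $\Ric\ge0$. By Schoen--Yau \cite{SY} and Liu \cite{Liu}, either $M$ is diffeomorphic to $\R^3$, or its universal cover splits as $N^2\times\R$. This paper concerns the amount of curvature that the first alternative forces at infinity. We measure it by
\[
\hat k(x,r):=\frac1r\int_{B(x,r)}\scal\,d\mathrm{vol},\qquad k(x,r):=r^2\fint_{B(x,r)}\scal\,d\mathrm{vol},
\]
and compare it with $\AVR(g):=\lim_{r\to\infty}\Vol(B(x,r))/(\omega_3r^3)$, where $\omega_3=4\pi/3$.

For K\"ahler manifolds with quasi-positive bisectional curvature, work of Ni, Ni--Tam and Liu shows that Euclidean volume growth is equivalent to boundedness of $k$; see \cite[Theorem 1.1]{CLL}. Chan, Lee and Li obtained a Riemannian counterpart from the following result.

\begin{thm}[{\cite[Theorem 1.2]{CLL}}]\label{thm:CLL}
Let $g$ be a complete metric on $\R^3$ with $\sec\ge0$. If $\alpha:=\limsup_{r\to\infty}\hat k(x_0,r)<8\pi$, then $g$ has Euclidean volume growth and $\AVR(g)=1-\alpha/8\pi$.
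\end{thm}

The case $\sec\ge0$ is now well understood. Hu \cite{Hu} computed $\lim\hat k$ for all such three-manifolds; on $\R^3$ it equals $8\pi(1-\AVR)$. For higher dimensions see Xu \cite{Xu2} and Chan--Lee \cite{CL}.

Less is known under $\Ric\ge0$, where Busemann functions are no longer convex. The identity $\lim\hat k=8\pi(1-\AVR)$ holds if there is a pole \cite{Xu0}. If $\AVR>0$, then $\hat k$ is bounded \cite{Qin,HHL}, and the weighted identity of Chen--Xu--Zhang \cite{CXZ} gives $\liminf\hat k\ge8\pi(1-\AVR)$ \cite[Proposition 4.1]{CLL}. If $\AVR=0$, then $\hat k$ may be unbounded \cite{HZ,Xu1}. Reiris \cite{Rei} showed that a collapsed metric on $\R^3$ cannot have pointwise quadratic curvature decay. For decay on average, \cite[Theorem 6.1]{CLL} leaves open the possibility of quadratic volume growth with finite total scalar curvature.

Our main result is the sharp lower bound with no further assumption.

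\begin{thm}\label{thm:main}
Suppose $g$ is a complete metric on $\R^3$ with $\Ric\ge0$. Then for every $x_0$,
\begin{equation}\label{eq:main}
\liminf_{r\to\infty}\frac1r\int_{B(x_0,r)}\scal\,d\mathrm{vol}\ \ge\ 8\pi\,\bigl(1-\AVR(g)\bigr).
\end{equation}
In particular, if the left side is less than $8\pi$, then $g$ has Euclidean volume growth.
\end{thm}

The new case is $\AVR=0$. For each $V\in[0,1]$, equality with $\AVR=V$ is attained by $dr^2+a(r)^2g_{\mathbb S^2}$ with $a$ concave and $a'\to\sqrt V$. The topological assumption is needed, as the product of a paraboloid and a circle shows. The Ricci flat Taub--NUT metric on $\R^4$ shows that there is no analogue in dimension four.

Theorem~\ref{thm:main} removes the sectional curvature assumption from \cite[Corollary 1.3]{CLL}, and it requires curvature decay only along one sequence of radii.

\begin{cor}\label{cor:dich}
Suppose $(M^3,g)$ is complete and non-compact with $\Ric\ge0$, and that either $\Ric>0$ at some point or $M$ is diffeomorphic to $\R^3$. Then the following are equivalent:
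\begin{enumerate}
\item[(i)] $\AVR(g)>0$;
\item[(ii)] $\sup_{x\in M,\,r>0}k(x,r)<\infty$;
\item[(iii)] $\liminf_{r\to\infty}k(x_0,r)<\infty$ for some $x_0\in M$.
\end{enumerate}
Moreover, $\AVR(g)\ge6/(6+\liminf_{r\to\infty}k(x_0,r))$.
\end{cor}

The gap theorem \cite[Theorem 1.5]{CLL} improves in the same way.

\begin{cor}\label{cor:gap}
A complete non-compact three-manifold with $\Ric\ge0$ and $\liminf_{r\to\infty}k(x_0,r)=0$ is flat.
\end{cor}

It remains to ask whether the formula for $\AVR$ in Theorem~\ref{thm:CLL} also survives under $\Ric\ge0$. It fails for every $\alpha\in(0,8\pi)$, even when $\hat k$ converges.

\begin{thm}\label{thm:ex}
Let $0<V<1$ and $8\pi(1-V)<\alpha<4\pi(V^{-1}-V)$. There is a complete metric on $\R^3$ with $\Ric\ge0$, $\AVR=V$ and $\lim_{r\to\infty}\hat k(x_0,r)=\alpha$.
\end{thm}

The local phenomenon behind this is due to Hu, Huang and Liu \cite[Theorems D and E]{HHL}. They showed, with examples on $\mathbb S^3$, that the possible densities of limiting scalar curvature measures along an edge of angle $2\pi a$ form the interval $[4\pi(1-a),2\pi(a^{-1}-a)]$. We produce this effect at all large scales of a single complete manifold. The bound $\hat k\le C/V$ of \cite[Theorem A]{HHL} shows that our range has the right order as $V\to0$. We do not prove that $4\pi(V^{-1}-V)$ is an upper bound for $\limsup\hat k$.

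To prove Theorem~\ref{thm:main} we apply Gauss--Bonnet to level sets, as in \cite{St,CXZ,CLL}. We replace the distance function by the solution of a semilinear equation. Its gradient is at most $1+\delta$, and under collapse most of its level sets are almost totally geodesic in $L^2$. Their components are then spheres or tori, and each sphere carries scalar curvature almost $8\pi$. The main task is to exclude tori. A thin torus produces a short loop linked with a curve on the torus. We move this loop far away while keeping it short and linked, and we show that such a link cannot exist in a collapsed $\R^3$. The dimension count for limits of covers is in the spirit of Pan \cite{Pan}, and our use of gradient flows on covers follows Kapovitch--Wilking \cite{KW}. The topology of two-dimensional collapsed limits is studied in \cite{BD}; we do not use those results.

\section{Properties of Ricci limit spaces}

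All manifolds in this section are three-dimensional with $\Ric\ge0$. Convergence is in the pointed Gromov--Hausdorff sense, and we pass to subsequences freely. We write $s^{-1}N$ for $N$ with distances divided by $s$.

We use volume comparison, the Poincar\'e and relative isoperimetric inequalities \cite{Bu}, and the segment inequality \cite{CC1}. The last says that, for $\varphi\ge0$, the mean over $P,Q\in B(p,s)$ of the integral of $\varphi$ along a minimizing geodesic $[P,Q]$ is at most $Cs\fint_{B(p,2s)}\varphi$. We also use the following facts about a limit $(N_i,p_i)\to(X,p)$ of complete manifolds. In (F1) and (F2) it suffices that $\overline{B(p_i,R_i)}$ be compact for some $R_i\to\infty$.

\begin{enumerate}
\item[(F1)] $X$ has Hausdorff dimension at most three, and every line in $X$ splits off isometrically \cite{CC1}.
\item[(F2)] If $\dim X=3$, the volume measures converge to $\mathcal H^3$, which has full support. Otherwise they converge to zero. A ball is almost Euclidean if and only if it has almost Euclidean volume \cite{Co,CC2}.
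\item[(F3)] Points with a unique tangent cone $\R^j$, $j\le3$, are dense \cite{CC2}. If $X$ is non-compact and $j=1$ occurs, then $X$ is a line or a half-line \cite{KL}.
\item[(F4)] Bounded functions whose Laplacians tend uniformly to zero subconverge locally uniformly to a harmonic function. A harmonic function on a ball of $X$ is, on any smaller ball, a uniform limit of harmonic functions \cite{AH}.
\item[(F5)] Suppose $f_i(p_i)=0$, the $f_i$ are uniformly Lipschitz, and on every ball $B(p_i,R)$ we have
\begin{equation}\label{eq:split}
\sup|\Delta f_i|+\fint\Bigl(|\nabla^2f_i|^2+\bigl||\nabla f_i|-1\bigr|\Bigr)\longrightarrow0.
\end{equation}
Then $X=\R\times Y$ and $f_i$ converges to the coordinate $z$ of $\R$ \cite{CC1}; see also \cite[Lemma 2.1]{KW}.
\end{enumerate}

The next lemma is a variant of the canonical Reifenberg theorem of \cite{CJN} for maps that are not exactly harmonic.

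\begin{lma}\label{lma:reif}
Suppose $B(p_i,10)\subset N_i$ converges to $B(0,10)\subset\R^3$. Let $\Phi_i:B(p_i,10)\to\R^3$ be smooth maps that converge uniformly to the identity, with $\sup|\Delta\Phi_i|\to0$. Then for large $i$, $\Phi_i$ maps $B(p_i,1)$ homeomorphically onto an open set containing $B(0,1/2)$.
\end{lma}

\begin{proof}
By (F2) and volume comparison, the balls $B(q,s)$ with $q\in B(p_i,1)$ and $s\le3$ are almost Euclidean at their own scale, uniformly as $i\to\infty$. Put $\e_i=3\sup|\Delta\Phi_i|$. Call a map $\Psi:B(q,s)\to\R^3$ \emph{controlled} if it changes distances by at most $\eta s$ and $s|\Delta\Psi|\le\e_i$.

A harmonic map of the Euclidean unit ball that changes distances by at most $\eta$ is $C\eta$-close to an isometry, in $C^2$ on the half ball. After composition with the inverse of its differential at $0$, it changes distances in $B(0,\tau)$ by at most $C\eta\tau^2$. Fix $0<\eta<\tau<1/2$ so small that $C\tau<1/2$ and this inverse has norm at most $2$. By (F4) and compactness, the following holds for large $i$: if $\Psi$ is controlled on $B(q,s)$, then $T\Psi$ is controlled on $B(q,\tau s)$ for some matrix $T$.

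Hence for every $j\ge0$ some $T_j\Phi_i$ is controlled on $B(q,3\tau^j)$. If $3\tau^{j+1}\le d(q,q')<3\tau^j$, then $\eta<\tau$ gives $\Phi_i(q)\ne\Phi_i(q')$. So $\Phi_i$ is injective on $B(p_i,1)$, and invariance of domain finishes the proof.
\end{proof}

\section{Linking at infinity}

From now until the proof of Theorem~\ref{thm:main} is complete, $M$ is diffeomorphic to $\R^3$ and $g$ is complete with $\Ric\ge0$ and $\AVR=0$. Write $B_r=B(x_0,r)$, and let $E_r$ be the unbounded component of $M\setminus\overline{B_r}$. Fix a ray $\xi$ from $x_0$, so that $\xi(s)\in E_r$ for $s>r$. After a rescaling, this notation refers to the rescaled metric.

\begin{lma}\label{lma:MV}
If $U\subset M$ is connected and open with $\emptyset\ne\partial U\subset B_s$, then $U\cap B_s$ is connected and $H_1(U\cap B_s)\to H_1(U)$ is onto.
\end{lma}

\begin{proof}
The open set $U'=B_s\cup(M\setminus\overline U)$ is connected, $U\cup U'=M$, and $U\cap U'=U\cap B_s$. Apply the Mayer--Vietoris sequence, using $H_1(M)=0$.
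\end{proof}

Two disjoint closed curves are \emph{linked} if their linking number is non-zero. After a small perturbation they are knots. Given a knot $\mathsf d$, let $\hat M\to M\setminus\mathsf d$ be the infinite cyclic cover defined by $\lk(\cdot,\mathsf d)$, with deck generator $T$. For $y\notin\mathsf d$ with lift $\hat y$, set
\[
\ell_m(y):=d(\hat y,T^m\hat y),\qquad\ell(y):=\inf_{m\ne0}\ell_m(y).
\]
Thus $\ell_m(y)$ is the infimal length of loops at $y$ that link $\mathsf d$ exactly $m$ times. Closed balls about $\hat y$ of radius less than $\dist(y,\mathsf d)$ are compact.

\begin{lma}\label{lma:pack}
{\rm(i)} Suppose $\dist(y,\mathsf d)\ge10s$ and $\ell_m(y)\le s$ for at least $n\ge2$ integers $m$. Then $\ell\le12sn^{-1/3}$ on $B(y,s)$.

{\rm(ii)} Let $M_i$ be rescalings of $M$ with knots $\mathsf d_i$. Let $P_i\subset B_R$ be connected sets with $\dist(P_i,\mathsf d_i)\ge\eta$, where $R,\eta>0$ are fixed. If $\ell(y_i)\to0$ for some $y_i\in P_i$, then $\sup_{P_i}\ell\to0$.
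\end{lma}

\begin{proof}
(i) Lift $y'\in B(y,s)$ to $\hat y'\in B(\hat y,s)$. The $n$ points $T^m\hat y'$ lie in $B(\hat y,2s)$, so $\ell(y')\le4s$. The balls of radius $\ell(y')/2$ about these points are disjoint and congruent, and they lie within $6s$ of any one center. Volume comparison gives $n\le(12s/\ell(y'))^3$.

(ii) Put $s=\eta/10$. By volume comparison, $y_i$ is joined to any point of $P_i$ by a chain of boundedly many points of $P_i$ with steps less than $s$. If $\ell\to0$ at one point of the chain, then iterating a short loop allows $n\to\infty$ in (i). So $\ell\to0$ at the next point.
\end{proof}

\begin{lma}\label{lma:cover}
Let $M_i$ be rescalings of $M$ with knots $\mathsf d_i$. If $(M_i,y_i)\to\R^2$, $\dist(y_i,\mathsf d_i)\to\infty$ and $\ell(y_i)\to0$, then $(\hat M_i,\hat y_i)\to\R^3$.
\end{lma}

\begin{proof}
Take an equivariant limit $(\hat X,\hat y,G)$, so that $\hat X/G=\R^2$. Lines of $\R^2$ lift to lines of $\hat X$. By (F1), $\hat X=\R^2\times Z$, where $G$ acts trivially on $\R^2$ and transitively on $Z$. The powers of a non-trivial deck transformation with displacement $o(1)$ move $\hat y_i$ out of every compact set in steps of size $o(1)$. Hence $G\hat y$ is unbounded and $Z$ is non-compact. A non-compact homogeneous proper geodesic space contains a line, so (F1) gives $\hat X=\R^3$.
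\end{proof}

\begin{prop}\label{prop:link}
There is $\Lambda\ge1$ such that, for all $r\ge1$, no closed curve in $B_r$ is linked with a closed curve in $E_{\Lambda r}$.
\end{prop}

\begin{proof}
Let $R(r)$ be the supremum of those $R\ge r$ for which a curve in $B_r$ is linked with a curve in $E_R$, with $R(r)=r$ if there are none. Since $B_r$ lies in a topological ball, $R(r)$ is locally bounded. If the proposition fails, there are $r_i\ge1$ such that $R_i:=R(r_i)$ satisfies $R_i/r_i\to\infty$.

Let $M_i=R_i^{-1}M\to X$. In $M_i$ there are linked knots $\mathsf a_i\subset B_{r_i/R_i}$ and $\mathsf b_i\subset E_{1/2}$. By (F3), choose $y_i\in B_{1/8}$ converging to a point with tangent cone $\R^j$. Here $j\ne0$ since $X$ is unbounded, and $j\ne3$ by (F2) and $\AVR=0$.

\emph{Case $j=2$.} Take $\mathsf d_i=\mathsf b_i$. The knot $\mathsf a_i$ is homologous in $B_{1/4}$ to a sum of loops at $x_0$ of length at most $3r_i/R_i$. One of them is linked with $\mathsf b_i$. So $\ell(x_0)\to0$, and $\ell(y_i)\to0$ by Lemma~\ref{lma:pack}(ii).

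Suppose $\Vol\,B(\hat y_i,1/8)\to0$ along a subsequence. Choose $s_i\to0$ so slowly that
\[
(s_i^{-1}M_i,y_i)\to\R^2,\qquad \ell(y_i)/s_i\to0,\qquad s_i^{-3}\Vol\,B(\hat y_i,1/8)\to0.
\]
This contradicts Lemma~\ref{lma:cover} and (F2). Therefore $\Vol\,B(\hat x_0,1/4)\ge v_0>0$ for all large $i$.

Now fix $R$. For large $i$, the ball $B_R$ of the original metric lies in a topological ball disjoint from $\mathsf b_i$, so it lifts isometrically to the cover. Volume comparison in the cover gives $\Vol_g(B_R)\ge v_0R^3$. Since $R$ is arbitrary, this contradicts $\AVR=0$.

\emph{Case $j=1$.} Take $\mathsf d_i=\mathsf a_i$. By Lemma~\ref{lma:MV} we may assume that $\mathsf b_i$ lies in the connected set $E_{1/2}\cap B_{1/2+1/i}$. By (F3), a distance sphere in $X$ has at most two points, so the diameter of this set tends to zero. Thus $\mathsf b_i$ is homologous outside $B_{1/4}$ to a sum of loops of length $o(1)$, and $\ell\to0$ at a point of $\mathsf b_i$.

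Apply Lemma~\ref{lma:pack}(ii) to the connected set $E_{1/2}\cap B_4$. We obtain a loop of length $o(1)$ at $\xi(3)$ linked with $\mathsf a_i$. It lies in $E_2$, contrary to the definition of $R_i$.
\end{proof}

\section{An exhaustion with almost totally geodesic level sets}

Fix $0<\delta<1/100$. We work in $r^{-1}M$ and put $v=\Vol(B_1)$, so that $v\to0$ as $r\to\infty$. In this section and the next, constants may depend on $\delta$ but not on $r$.

Let $\rho_0=d(x_0,\cdot)$ and $\rho_1=\dist(\cdot,M\setminus B_1)$, so that $\rho_0+\rho_1\ge1$. Choose closed sets $Z_0,Z_1$ with smooth boundary such that
\[
\{\rho_j\le\delta\}\subset Z_j\subset\{\rho_j<2\delta\}.
\]
Put $\Omega=M\setminus(Z_0\cup Z_1)\subset B_1$ and $\Omega_s=\{x:B(x,s)\subset\Omega\}$. Let $\psi(s)=s(s-1)/(s+1)$, and note that $|\psi(s)|\le s$ and $|\psi'(s)|\le1$ for $s\ge0$. For a large $\lambda=\lambda(\delta)$, consider
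\begin{equation}\label{eq:pde}
\Delta u=\lambda\psi(|\nabla u|^2)\ \text{ in }\Omega,\qquad u=0\ \text{ on }Z_0,\qquad u=1-3\delta\ \text{ on }Z_1.
\end{equation}

\begin{lma}\label{lma:pde}
Problem \eqref{eq:pde} has a solution that is smooth on $\overline\Omega$, obeys the maximum and minimum principles in $\Omega$, and satisfies
\begin{enumerate}
\item[(i)] $1-3\delta-\rho_1\le u\le2\rho_0$ on $M$;
\item[(ii)] $|\nabla u|^2\le1+\delta$ on $\Omega_{2\delta}$;
\item[(iii)] $\displaystyle\int_{\Omega_{3\delta}\cap\{\nabla u\ne0\}}\frac{|\nabla^2u|^2+\Ric(\nabla u,\nabla u)}{|\nabla u|}\le Cv$ and $\displaystyle\int_{\Omega_{3\delta}}|\nabla^2u|^2\le Cv$.
\end{enumerate}
\end{lma}

\begin{proof}
For a solution, $|\Delta u|\le\lambda|\nabla u|^2$, so $e^{\pm\lambda u}$ are subharmonic. This gives the maximum and minimum principles. Comparison with harmonic functions having the same boundary values also bounds $|\nabla u|$ on $\partial\Omega$. For $W=|\nabla u|^2$, Bochner's formula gives
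\begin{equation}\label{eq:boch}
\tfrac12\Delta W\ge|\nabla^2u|^2+\Ric(\nabla u,\nabla u)-\lambda\sqrt W\,|\nabla W|.
\end{equation}
So $W$ attains its maximum on $\partial\Omega$. These bounds persist when $\psi$ is multiplied by a constant in $[0,1]$. Existence and smoothness follow from the Leray--Schauder theorem and elliptic regularity.

(i) At each point of $\Omega$, $\rho_j$ has a smooth upper support function with unit gradient and Laplacian at most $3/\delta$. The inequalities
\[
1-3\delta-(1-\delta)\rho_1\le u\le(1+\delta)\rho_0
\]
hold on $Z_0\cup Z_1$. If the second failed, then at a point of maximal failure we would have $\lambda\psi((1+\delta)^2)\le6/\delta$. If the first failed, we would similarly have $\lambda\psi((1-\delta)^2)\ge-3/\delta$. Both are false for large $\lambda$.

(ii) Suppose $W(x)>1+\delta$ for some $x\in\Omega_{2\delta}$. Let $\phi=\delta^2-d(x,\cdot)^2$, and consider a maximum point of $\phi^2W$ in $B(x,\delta)$, using a support function if it is a cut point. There $W>1+\delta$ and $\phi\sqrt W\ge\delta^2$. Since $|\nabla\phi|\le2\delta$ and $\Delta\phi\ge-6$, the derivative tests give
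\[
|\nabla W|\le4\delta^{-1}W^{3/2},\qquad\Delta W\le36\delta^{-2}W^2.
\]
Also $\psi(W)\ge\delta W/3$ and $|\nabla^2u|^2\ge(\Delta u)^2/3$. Then \eqref{eq:boch} yields $\lambda^2\delta^2/27\le18\delta^{-2}+4\lambda\delta^{-1}$, which is false for large $\lambda$.

(iii) Let $w=(W+\eta)^{1/2}$ with $0<\eta<1$. The operator norm of a symmetric $3\times3$ matrix $S$ is at most $\sqrt{2/3}\,|S|+|\operatorname{tr}S|/3$. Hence
\[
|\nabla w|^2\le\tfrac34|\nabla^2u|^2+(\Delta u)^2.
\]
Also $\lambda\sqrt W|\nabla W|\le\frac18|\nabla^2u|^2+8\lambda^2W^2$. So \eqref{eq:boch} gives
\[
\Delta w\ge w^{-1}\bigl(\tfrac18|\nabla^2u|^2+\Ric(\nabla u,\nabla u)\bigr)-9\lambda^2W^{3/2}.
\]
Take a cutoff $\phi$ supported in $\Omega_{2\delta}$, equal to one on $\Omega_{3\delta}$, with $|\nabla\phi|\le C$. Then
\[
\int\phi^2\Delta w\le\frac1{16}\int\phi^2w^{-1}|\nabla^2u|^2+16\int|\nabla\phi|^2w.
\]
Combining these inequalities with (ii) bounds $\int\phi^2w^{-1}(|\nabla^2u|^2+\Ric(\nabla u,\nabla u))$ by $Cv$. Both estimates follow, using $w\le2$ and letting $\eta\to0$.
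\end{proof}

Let $I=[20\delta,1-23\delta]$. By (i), $u^{-1}(I)\subset\Omega_{8\delta}$. For $0<t<1-3\delta$, let $U_t$ be the component of $\{u>t\}$ that contains $E_1$. It contains $B(\xi(2),1)$, and its closure misses $\overline{B_\delta}$. Thus $\partial U_t\subset E_\delta\cap B_1$. For regular values $t\in I$, the relative isoperimetric inequality in $B_3$ gives
\begin{equation}\label{eq:area}
\mathrm{Area}(\partial U_t)\ge c_0v,\qquad c_0=c_0(\delta)>0.
\end{equation}
Choose at most $C$ points $z_j\in\partial Z_1$ such that the balls $B(z_j,\delta)$ cover $\partial Z_1$. Set $\theta_j=\sup\{t:z_j\in U_t\}$, with $\theta_j=0$ if this set is empty.

Let $\Gamma\ge1$ be a large constant. Call $x\in u^{-1}(I)$ a \emph{good point} if
\[
|\nabla u|(x)\ge\Gamma^{-1}\qquad\text{and}\qquad\fint_{B(x,s)}|\nabla^2u|^2\le\Gamma\quad\text{for all }s\le\delta.
\]
Call a regular value $t\in I$ a \emph{good level} if, with $\nu=\nabla u/|\nabla u|$,
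\begin{enumerate}
\item[(a)] $\int_{\{u=t\}}\bigl(1+|\nabla^2u|^2/|\nabla u|^2+\Ric(\nu,\nu)\bigr)\le\Gamma v$;
\item[(b)] good points make up at least half the area of some component $\Sigma$ of $\partial U_t$;
\item[(c)] $|t-\theta_j|>\Gamma^{-1}$ for all $j$.
\end{enumerate}

\begin{lma}\label{lma:good}
There is $\Gamma=\Gamma(\delta)$ such that the good levels contain a set of measure at least $1-44\delta$.
\end{lma}

\begin{proof}
By the coarea formula and Lemma~\ref{lma:pde}, (a) fails on a set of measure at most $C/\Gamma$. By the weak $(1,1)$ maximal inequality, the integral of $|\nabla u|$ over the points of $u^{-1}(I)$ that are not good is at most $Cv/\Gamma$. So, outside a set of levels of measure $C/\Gamma$, these points have area at most $c_0v/2$. For the remaining levels \eqref{eq:area} gives (b). Condition (c) also excludes measure at most $C/\Gamma$. Since $|I|=1-43\delta$, Sard's theorem finishes the proof.
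\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $A$ and $K$ be the second fundamental form and the Gauss curvature of a regular level set. Then $|A|\le|\nabla^2u|/|\nabla u|$, and the Gauss equation reads
\begin{equation}\label{eq:gauss}
2K=\scal-2\Ric(\nu,\nu)+2\det A,\qquad|2\det A|\le|A|^2.
\end{equation}

\begin{prop}\label{prop:sphere}
For all sufficiently large $r$ and every good level, the surface $\Sigma$ in {\rm(b)} is a sphere.
\end{prop}

\begin{proof}
Suppose not. We obtain rescalings $M_i=r_i^{-1}M$ with $r_i\to\infty$, solutions $u_i$, good levels $t_i$, and closed orientable surfaces $\Sigma_i$ of positive genus. By (a) and \eqref{eq:gauss}, $\int_{\Sigma_i}K_-\to0$. By Gauss--Bonnet, $\Sigma_i$ is a torus for large $i$, and
\begin{equation}\label{eq:small}
\int_{\Sigma_i}\Bigl(1+|K|+\bigl|\nabla\log|\nabla u_i|\bigr|^2\Bigr)\longrightarrow0.
\end{equation}

Write the induced metric as $e^{2\phi_i}\bar g_i$, where $\bar g_i$ is flat with systole one. Cut $\Sigma_i$ into parallel flat annuli of circumference one and height in $[1/2,1]$. By (b), good points make up at least half the induced area of one annulus. Choose a good point $x_i$ in that annulus, and put
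\[
f_i=\frac{u_i-t_i}{|\nabla u_i|(x_i)}.
\]
On $B(x_i,\delta)$ we have $|\nabla f_i|\le2\Gamma$ and $|\Delta f_i|\le C$. Since $x_i$ is good, the Poincar\'e inequality, summed over dyadic balls, gives
\[
\fint_{B(x_i,s)}\bigl||\nabla f_i|-1\bigr|\le Cs\qquad(s\le\delta).
\]
So for \emph{every} sequence $\tau_i\to0$, the functions $f_i/\tau_i$ on $\tau_i^{-1}M_i$ satisfy \eqref{eq:split}. By (F5),
\begin{equation}\label{eq:blow}
(\tau_i^{-1}M_i,\;x_i,\;f_i/\tau_i)\longrightarrow(\R\times Y,\;(0,o),\;z),
\end{equation}
where $Y$ depends on the sequence. After such a rescaling we still write $f_i$ for the rescaled function.

Define $\log s_i$ to be the $\bar g_i$-mean of $\phi_i$ over the unit $\bar g_i$-ball at $x_i$. By Jensen's inequality, $s_i^2\le C\,\mathrm{Area}(\Sigma_i)\to0$. The pointed flat tori $(\Sigma_i,\bar g_i,x_i)$ converge smoothly to a flat torus or cylinder $S$ with systole one. We first identify the blow-up at the scale $s_i$.

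\begin{claim}\label{cl:flat}
For $\tau_i=s_i$, the inclusions $\Sigma_i\to s_i^{-1}M_i$ converge locally uniformly to an isometry $F:S\to\{0\}\times Y$.
\end{claim}

\begin{proof}
The Green function of a flat torus with systole one satisfies
\[
|\nabla_yG(y,y')|\le C\bigl(1+d(y,y')^{-1}\bigr)
\]
with an absolute constant, by its standard expression through the theta function. Since $-\Delta_{\bar g_i}\phi_i=Ke^{2\phi_i}$, on the $\bar g_i$-ball of radius $R$ at $x_i$ we get
\[
|\phi_i(y)-\log s_i|\le C_R\int_{\Sigma_i}\Bigl(1+\log^+\frac1{d_{\bar g_i}(y,y')}\Bigr)|K|\,dA(y').
\]
As in Brezis--Merle \cite{BM}, Jensen's inequality and \eqref{eq:small} now give $e^{\phi_i}/s_i\to1$ in $L^p_{\rm loc}$ for every finite $p$. This ratio is the operator norm of the differential of the inclusion. By Morrey's inequality, the inclusions converge to a $1$-Lipschitz map $F:S\to Y$.

By the choice of $x_i$, we have $|\nabla f_i|\ge1/(2\Gamma)$ on a subset of the $\bar g_i$-ball of radius two whose $\bar g_i$-area is at least $1/4-o(1)$. The Dirichlet integral in \eqref{eq:small} is conformally invariant. So the Poincar\'e inequality shows that, on each fixed $\bar g_i$-ball, $|\nabla f_i|\ge1/(4\Gamma)$ outside a set of area $o(1)$.

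Work in $s_i^{-1}M_i$. By (F2), the volume measures converge to a measure $\mathfrak m=dz\otimes\mathfrak m_Y$, which is either zero or $\mathcal H^3$. Let
\[
X_i=\frac{\nabla f_i}{\max\{|\nabla f_i|,\,1/(4\Gamma)\}}.
\]
Then $|\operatorname{div}X_i|\le C|\nabla^2f_i|\to0$ in $L^1_{\rm loc}$. Take a compactly supported Lipschitz function $\zeta\ge0$ on $\R\times Y$, and uniformly Lipschitz approximations $\zeta_i\ge0$ with bounded support. The divergence theorem for $\zeta_i(1-f_i/\eta)_+X_i$ on $\{f_i>0\}$ gives
\[
\int_{\{f_i=0\}}\zeta_i\langle X_i,\nu\rangle\le\int_{\{0<f_i<\eta\}}\bigl(\eta^{-1}\zeta_i|\nabla f_i|+|\nabla\zeta_i|+\zeta_i|\operatorname{div}X_i|\bigr).
\]
Here $\langle X_i,\nu\rangle\ge0$, with value one wherever $|\nabla f_i|\ge1/(4\Gamma)$. Letting $i\to\infty$ and then $\eta\to0$, we obtain $F_*(\mathrm{area})\le\mathfrak m_Y$. In particular $\mathfrak m=\mathcal H^3$.

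Let $\bar F=\mathrm{id}\times F:\R\times S\to\R\times Y$. For $p\in\R\times S$ and $s<1/2$, Bishop's inequality gives
\[
\omega_3s^3=\Vol\,B(p,s)\le\Vol\,\bar F^{-1}\bigl(B(\bar Fp,s)\bigr)\le\mathfrak m\bigl(B(\bar Fp,s)\bigr)\le\omega_3s^3.
\]
So the open set $\bar F^{-1}(B(\bar Fp,s))$ lies in $\overline{B(p,s)}$. Hence $\bar F$ is injective and preserves distances less than $1/2$. Moreover, the compact set $\bar F(\overline{B(p,s)})$ has full $\mathfrak m$-measure in $\overline{B(\bar Fp,s)}$, so it contains $B(\bar Fp,s)$. Thus $\bar F$ is onto. A bijective local isometry of length spaces is an isometry.
\end{proof}

Let $\mathsf c_i$ be a closed $\bar g_i$-geodesic of length one through $x_i$, converging to $\mathsf c\subset S$. Let $\mathsf d_i\subset\Sigma_i$ be a knot that meets $\mathsf c_i$ once, transversally. From now on $\ell$ and $\ell_m$ refer to $\mathsf d_i$.

The two small normal push-offs $\mathsf c_i^\pm\subset\{\pm f_i>0\}$ have linking numbers with $\mathsf d_i$ that differ by one. So we may fix a sign for which
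\[
m_i:=\lk(\mathsf c_i^\pm,\mathsf d_i)\ne0\quad\text{for all }i.
\]
If the sign is negative, replace $f_i$ by $-f_i$. Denote the chosen push-off by $\mathsf c_i'$, and let $\mathcal U_i$ be the component of $\{f_i>0\}$ that contains it.

For small $\tau>0$, let $y_i(\tau)$ be a point of $\{f_i=\tau\}$ nearest to $x_i$. In any blow-up \eqref{eq:blow}, $y_i(a\tau_i)\to(a,o)$ for each fixed $a>0$. This follows from the intermediate value theorem, since $(a,o)$ is the unique point of $\{z=a\}$ nearest to $(0,o)$.

\begin{claim}\label{cl:push}
For each fixed $H>0$ and all large $i$, we have $y_i(Hs_i)\in\mathcal U_i$ and $\ell_{m_i}(y_i(Hs_i))\le2s_i$.
\end{claim}

\begin{proof}
Work in $s_i^{-1}M_i\to\R\times S$. Each ball of radius $1/4$ in the limit has Euclidean coordinates $(z,z',z'')$. Use (F4) to approximate $z',z''$ by harmonic functions $f_i',f_i''$. By Lemma~\ref{lma:reif}, the maps $(f_i,f_i',f_i'')$ are topological charts of a fixed size, and they converge to isometries.

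In these charts $\{f_i>0\}$ is a half-space. Consequently there is $\eta_0>0$ such that, for each fixed $\eta\le\eta_0$, the following hold in any bounded region once $i$ is large:
\begin{itemize}
\item two points of $\{f_i>0\}$ at distance at most $\eta$ are joined in $\{f_i>0\}$ by a path of diameter at most $2\eta$;
\item loops in $\{f_i>0\}$ of diameter at most $\eta_0$ are contractible in $\{f_i>0\}$.
\end{itemize}

Subdivide the annulus $[0,H]\times\mathsf c$ finely. Approximate its vertices by points of $\{f_i>0\}$, taking the bottom ones on $\mathsf c_i'$ and one of the top ones to be $y_i(Hs_i)$. Use arcs of $\mathsf c_i'$ for the bottom edges and minimizing geodesics for the top edges. Fill in the other edges and the faces by the two properties above. This gives a homotopy in $\{f_i>0\}$ from $\mathsf c_i'$ to a loop at $y_i(Hs_i)$ of length $1+o(1)$. The homotopy avoids $\mathsf d_i$, so it preserves the linking number.
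\end{proof}

We next carry these loops from the scale $s_i$ to a fixed scale. Put $\e=1/(1000\Gamma)$.

\begin{claim}\label{cl:flow}
There is $\tau_*\in(0,\delta/4)$ such that, for all large $i$ and all $0<\tau\le\tau_*$, the ball $B(y_i(\tau),\tau/2)$ lies in $\{f_i>0\}\cap B(x_i,\delta)$ and contains $y_i((1+\e)\tau)$. Moreover, for every $m$,
\[
\ell_m(y_i(\tau))\le\e\tau\quad\Longrightarrow\quad\ell_m\bigl(y_i((1+\e)\tau)\bigr)\le\e(1+\e)\tau.
\]
\end{claim}

\begin{proof}
Otherwise there are counterexamples with $\tau_i\to0$. Rescale as in \eqref{eq:blow}. Then $y:=y_i(\tau_i)\to(1,o)$ and $y':=y_i((1+\e)\tau_i)\to(1+\e,o)$, so the first assertion holds for large $i$. We may therefore assume that $d(\hat y,T^m\hat y)\le\e$, where $m$ depends on $i$, and that the implication fails.

For $\varphi\ge0$ and $s=1/10$ we have the covering inequality of \cite{KW}:
\begin{equation}\label{eq:cov}
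\fint_{B(\hat y,s)}\hat\varphi\le27\fint_{B(y,s)}\varphi,
\end{equation}
where $\hat\varphi$ is the lift. To see this, choose a measurable lift of $B(y,s)$ inside $B(\hat y,s)$. Its translates by the deck transformations that move $\hat y$ less than $2s$ are disjoint, cover $B(\hat y,s)$, and lie in $B(\hat y,3s)$. Volume comparison then gives \eqref{eq:cov}. Thus the lift $\hat f_i$ satisfies \eqref{eq:split} on $B(\hat y,s)$.

Let $\Psi_t$, $0\le t\le\e$, be the flow of $\nabla\hat f_i$. It commutes with $T^m$, has Jacobian $1+o(1)$, and maps $B(\hat y,3\e)$ into $B(\hat y,s/2)$. For almost all $P,Q\in B(\hat y,3\e)$, the first variation formula gives
\begin{equation}\label{eq:dist}
\bigl|d(\Psi_\e P,\Psi_\e Q)-d(P,Q)\bigr|\le\int_0^\e\int_{[\Psi_tP,\Psi_tQ]}|\nabla^2\hat f_i|\,dt.
\end{equation}
By the segment inequality, the mean of the right side over $P,Q$ tends to zero. So does the mean over $P$ of
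\begin{equation}\label{eq:speed}
\int_0^\e\bigl||\nabla\hat f_i|-1\bigr|(\Psi_tP)\,dt.
\end{equation}
We can therefore choose $P,Q$ at distance $o(1)$ from $\hat y$ such that \eqref{eq:speed} is $o(1)$, and such that \eqref{eq:dist} is $o(1)$ for both pairs $(P,Q)$ and $(T^mP,Q)$. Then
\[
d(\Psi_\e P,T^m\Psi_\e P)\le d(P,Q)+d(Q,T^mP)+o(1)\le\e+o(1).
\]

The projected trajectory of $P$ has length $\e+o(1)$, and $f_i$ increases along it by $\e+o(1)$. Its endpoint therefore converges to $(1+\e,o)$, as does $y'$. Hence $\ell_m(y')\le\e+o(1)<\e(1+\e)$, a contradiction.
\end{proof}

Fix a large $H$ and start at $\tau=Hs_i$. By Claim~\ref{cl:push}, $\ell_{jm_i}(y_i(\tau))\le\e\tau$ for $1\le j\le\e H/2$. Apply Claim~\ref{cl:flow} repeatedly until $\tau\in(\tau_*/2,\tau_*]$. These inequalities persist, and the points stay in $\mathcal U_i$. Lemma~\ref{lma:pack}(i) with $s=\tau/20$ then gives $\ell(y_i(\tau))\le CH^{-1/3}$.

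Letting $H\to\infty$ slowly with $i$, we obtain points $y_i\in\mathcal U_i\cap\Omega$ and a fixed $0<\eta\le\min\{\delta,\Gamma^{-1}\}$ with
\[
\ell(y_i)\to0,\qquad|u_i(y_i)-t_i|>\eta.
\]
By Lemma~\ref{lma:pde}(ii), the set $\{|u_i-t_i|>\eta\}$ has distance at least $\eta/2$ from $\mathsf d_i$. Recall also that $\mathsf d_i\subset E_\delta\cap B_1$. There are two cases.

\emph{The sign is negative.} Let $P_i\subset B_1$ be the component of $\{u_i<t_i-\eta\}$ containing $y_i$. By the minimum principle it meets $Z_0\subset B_{2\delta}$. Since $u_i<4\delta$ on $B_{2\delta}$, it contains $x_0$. Lemma~\ref{lma:pack}(ii) gives a loop at $x_0$ of length $o(1)$ linked with $\mathsf d_i$. This loop lies in $B_{\delta/\Lambda}$, which contradicts Proposition~\ref{prop:link}.

\emph{The sign is positive.} Then $\mathcal U_i=U_{t_i}$. Let $U'\subset U_{t_i}$ be the component of $\{u_i>t_i+\eta\}$ containing $y_i$. By the maximum principle it meets $\partial Z_1$, and hence some ball $B(z_j,\delta)$. On that ball $u_i>1-6\delta$ by Lemma~\ref{lma:pde}(i), so $z_j\in U'$. Therefore $\theta_j\ge t_i$, and (c) improves this to $\theta_j>t_i+\eta$. It follows that $U'=U_{t_i+\eta}\supset E_1$.

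By Lemma~\ref{lma:MV}, $U'\cap B_{\Lambda+2}$ is connected. Lemma~\ref{lma:pack}(ii) gives a loop at $\xi(\Lambda+1)$ of length $o(1)$ linked with $\mathsf d_i\subset B_1$. This loop lies in $E_\Lambda$, which again contradicts Proposition~\ref{prop:link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\AVR>0$, then \eqref{eq:main} is \cite[Proposition 4.1]{CLL}. Suppose $\AVR=0$, fix $\delta$, and work in $r^{-1}M$ with $r$ large. At every good level, Proposition~\ref{prop:sphere}, Gauss--Bonnet, \eqref{eq:gauss} and (a) give
\[
\int_{\{u=t\}}\scal\ge\int_\Sigma\scal\ge8\pi-\Gamma v.
\]
By the coarea formula and Lemmas~\ref{lma:pde} and~\ref{lma:good},
\[
\hat k(x_0,r)=\int_{B_1}\scal\ge\frac1{1+\delta}\int_I\int_{\{u=t\}}\scal\,dt\ge\frac{1-44\delta}{1+\delta}\,(8\pi-\Gamma v).
\]
Let $r\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
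By \cite{SY,Liu}, $M$ is diffeomorphic to $\R^3$. Put $V=\AVR(g)$. Since $k=\hat k\cdot r^3/\Vol(B_r)$, Theorem~\ref{thm:main} gives $\liminf k\ge6(1-V)/V$, interpreted as $\infty$ when $V=0$. This proves the last assertion and (iii)$\Rightarrow$(i).

By \cite[Theorem A]{Qin}, the average of $\scal$ over a unit ball in a complete three-manifold with $\Ric\ge0$ is bounded in terms of a lower bound for the volume of that ball. Scaling gives (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If $M$ is diffeomorphic to $\R^3$, then $\AVR=1$ by Corollary~\ref{cor:dich}, so $g$ is flat. Otherwise the universal cover is $N^2\times\R$. Either $N$ is compact, or $\pi_1(M)$ is a non-trivial group acting freely on $\R^3$ and so has an element of infinite order. In both cases $\Vol(B_r)\le Cr^2$ for $r\ge1$; for the second see \cite{An}. Hence $\int_{B_r}\scal\le Ck(x_0,r)$, and so $\scal\equiv0$. Then $\Ric\equiv0$, and $g$ is flat.
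\end{proof}

\section{Curvature excess under Euclidean volume growth}

In this section we prove Theorem~\ref{thm:ex}. As in \cite{CN}, we use slowly varying cross sections with a fixed area form. In addition, we stretch the radial direction near two rays.

On $(0,\infty)\times\mathbb S^2$, with coordinates $y\in(-1,1)$ and $\theta\in\R/2\pi\mathbb Z$ on the sphere, consider
\[
g=h^2dr^2+a(r)^2\gamma,\qquad\gamma=p^{-1}dy^2+p\,d\theta^2,
\]
where $p$ and $h$ depend on $(r,y)$. The Gauss curvature of $\gamma$ is $K=-p_{yy}/2$, and $p=1-y^2$ gives the round sphere. Let $\nu,e_1,e_2$ be the unit coordinate directions. The slices have principal curvatures
\[
\kappa_1=\frac1h\Bigl(\frac{a'}a-\frac{p_r}{2p}\Bigr),\qquad\kappa_2=\frac1h\Bigl(\frac{a'}a+\frac{p_r}{2p}\Bigr).
\]
The eigenvalues of $\nabla^2_\gamma h$ are $\eta_2=p_yh_y/2$ and $\eta_1=\Delta_\gamma h-\eta_2$, where $\Delta_\gamma h=(ph_y)_y$. The non-zero Ricci components are
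\begin{equation}\label{eq:ric}
\begin{aligned}
\Ric(\nu,\nu)&=-\frac{\Delta_\gamma h}{a^2h}+\frac1{h^2}\Bigl(-\frac{2a''}a+\frac{2a'h_r}{ah}-\frac{p_r^2}{2p^2}\Bigr),\\
\Ric(e_j,e_j)&=\frac1{a^2}\Bigl(K-\frac{\eta_j}h\Bigr)-\frac{\partial_r\kappa_j}h-(\kappa_1+\kappa_2)\kappa_j,\\
\Ric(\nu,e_1)&=\frac{\sqrt p}{ah}\Bigl(h_y\kappa_2-\frac{p_{ry}}{2p}\Bigr).
\end{aligned}
\end{equation}

\subsection{Choice of the metric}
Fix $V<\beta<1$ and $0<q_0<1$. Choose a smooth positive function $P(\sigma)$ on $[0,\infty)$ with $P(0)=\beta$ and $P=1$ on $[1,\infty)$, such that $e^\sigma(P^2)'$ is non-negative and non-increasing. Then $Q:=-P''$ satisfies
\begin{equation}\label{eq:P}
Q\ge P'+(P')^2/P,\qquad P'\ge0.
\end{equation}

Let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\zeta$ be smooth and positive, equal to $1$ on $(-\infty,1]$ and to $s^{-2}$ for $s\ge2$. We will choose $A_0$ large, then $\e$ small, and then $T$ large. Constants $C$ do not depend on these three parameters.

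Write $t=\log r$, use a dot for $\partial_t$, and set
\[
c=\e^2\zeta(\e t),\qquad q=q_0\chi(\e t),\qquad L=-\log(1-y^2).
\]
Then $|\dot c|\le Cc^{3/2}$, $|\ddot c|\le Cc^2$ and $0\le\dot q\le C\sqrt c$. Also $q=q_0$ wherever $\dot c\ne0$. Define
\[
\begin{aligned}
&p=(1-y^2)P(cL),&&h=\bigl(P(cL)/\beta\bigr)^q&&(t\ge0),\\
&p=(1-y^2)\bigl[1+\chi(1+t/T)\,(P(\e^2L)-1)\bigr],&&h=1&&(t\le0).
\end{aligned}
\]

Choose a smooth function $m\ge0$ on $\R$ that vanishes near $-\infty$, has integral $1-\sqrt V$, and satisfies
\[
m=A_0c\ \text{ on }[0,\infty),\qquad m\ge T^{-3/2}\ \text{ on }[-T,0],\qquad\int_{-T}^\infty m\le CA_0\e+2T^{-1/2}.
\]
Define $a$ by $a(0)=0$ and $a'(r)=\sqrt V+\int_{\log r}^\infty m$. Then $ra''=-m$ and $\sqrt V\le a'\le a/r\le1$. For small $\e$ and large $T$, we have $(a')^2\le V+(\beta-V)/4$ when $t\ge-T$.

Near $y=\pm1$ we have $p=1-y^2$ and $h=h(r)$. Near $r=0$ the metric is Euclidean. Since $h\ge1$, $g$ is a smooth complete metric on $\R^3$.

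\begin{lma}
For suitable $A_0,\e,T$ we have $\Ric\ge0$.
\end{lma}

\begin{proof}
For $t\ge0$, evaluate $P$ and its derivatives at $cL$, and put
\[
\Pi=P'+cQ\le2Q,\qquad\mu=1+|\dot c|L/c\le1+C\sqrt c\,L.
\]
Using $L_y=2ye^L$ and $y^2e^L=e^L-1$, we compute
\begin{gather}
p_y=-2y(P-cP'),\qquad h_y=2yqce^LhP'/P,\qquad rp_{ry}=-2y\dot c\,(L\Pi-P'),\notag\\
K=P-cP'+2c(e^L-1)\Pi.\label{eq:K}
\end{gather}
By \eqref{eq:P}, $(P^qP')'\le-(1-q)P^qQ$. Hence
\[
\frac{\Delta_\gamma h}h\le2qcP'-4q(1-q)c^2(e^L-1)Q,\qquad-2qc(e^L-1)P'\le\frac{\eta_2}h\le0.
\]
In particular $\eta_j/h\le2qce^LP'$ for $j=1,2$.

The quantities $\partial_t\log p$, $\partial_t^2\log p$ and $\partial_t\log h$ are $O(\sqrt c)$, because $cL\le1$ on the support of $P'$. Moreover $|\partial_t\log p|\le Cc\mu P'$ and $\partial_t\log h\ge-Cc\mu P'$, the latter because $\dot q\ge0$. For small $\e$, \eqref{eq:ric} now gives
\[
\begin{aligned}
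a^2\Ric(e_j,e_j)&\ge\tfrac12(\beta-V)+2(1-q_0)ce^L\Pi,\\
a^2|\Ric(\nu,e_1)|&\le Cc\mu\Pi e^{L/2},\\
a^2\Ric(\nu,\nu)&\ge c\bigl[A_0/C-C+4q(1-q)ce^LQ-C\mu^2Q\bigr].
\end{aligned}
\]
By the first two lines, $a^2\Ric(\nu,e_1)^2/\Ric(e_1,e_1)\le Cc\mu^2Q$. It therefore suffices to show that
\begin{equation}\label{eq:need}
A_0/C-C+4q(1-q)ce^LQ\ge C\mu^2Q.
\end{equation}
If $\dot c=0$ or $L\le c^{-1/2}$, then $\mu\le C$, and \eqref{eq:need} holds for large $A_0$. Otherwise $q=q_0$ and $\mu^2\le CcL^2$. Since $L>c^{-1/2}\ge1/(C\e)$, the factor $e^L$ dominates $L^2$, and \eqref{eq:need} holds for small $\e$.

For $-T\le t\le0$, $K$ is a convex combination of $1$ and the value \eqref{eq:K} at $t=0$. So $K\ge\beta-C\e^2$. Also $p_r=0$ near the poles. With constants depending on $\e$, \eqref{eq:ric} gives
\[
\begin{gathered}
a^2\Ric(e_j,e_j)\ge\tfrac12(\beta-V)-O(T^{-1}),\qquad a^2\Ric(\nu,e_1)=O(T^{-1}),\\
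a^2\Ric(\nu,\nu)\ge2\sqrt V\,T^{-3/2}-O(T^{-2}).
\end{gathered}
\]
Thus $\Ric>0$ on this region for large $T$.

For $t\le-T$, the metric is $dr^2+a^2g_{\mathbb S^2}$ with $a$ concave and $0<a'\le1$. So $\Ric\ge0$ there as well.
\end{proof}

\subsection{Asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
As $r\to\infty$, we have $c\to0$ and $h\to1$ locally uniformly in $|y|<1$, while $1\le h\le1/\beta$ everywhere. A point with $|y|\ge1-\eta$ lies within $C\sqrt\eta\,r$ of the set $\{|y|=1-\eta\}$. Hence the distance from the origin is $(1+o(1))r$, uniformly. Since $d\mathrm{vol}=ha^2\,dr\,dy\,d\theta$ and $a/r\to\sqrt V$, we get $\AVR=V$.

By \eqref{eq:ric}, uniformly on the sphere,
\[
ha^2\scal=2Kh-2\Delta_\gamma h-2V/h+o(1).
\]
The Laplacian integrates to zero. With $\sigma=cL$ we have $2c(e^L-1)\,dy=y\,d\sigma$. So \eqref{eq:K} and dominated convergence give
\[
\int_{-1}^1Kh\,dy\longrightarrow2\beta+2\int_0^1P'\,(P/\beta)^{q_0}\,d\sigma=2\beta+2\int_\beta^1(s/\beta)^{q_0}\,ds.
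\]
Since $\scal\ge0$, we may replace geodesic balls by the sets $\{r\le R\}$ when computing the limit. Therefore
\[
\lim_{r\to\infty}\hat k(x_0,r)=8\pi\Bigl(\beta-V+\int_\beta^1(s/\beta)^{q_0}\,ds\Bigr).
\]
The right side is continuous in $(\beta,q_0)\in(V,1)\times(0,1)$. It tends to $8\pi(1-V)$ as $q_0\to0$, and to $4\pi(V^{-1}-V)$ as $(\beta,q_0)\to(V,1)$. So it takes every value in between.
\end{proof}

\end{document}
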